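\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lord}{ord^{log}}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}


\begin{document}

\title[Finite rank of elliptic curves over $F^{\ab}$]{Finite rank of elliptic curves over maximal abelian extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a finite extension of a finitely generated field $F$ of characteristic zero, and let $E$ be an elliptic curve over $K$. If five of the conjugates of $j(E)$ over $F$ are algebraically independent, then $E(KF^{\ab})$ is finitely generated. With four in place of five, the rank can be infinite. We deduce this from the fact that five elliptic curves with algebraically independent $j$-invariants have only finitely many simultaneous twists of positive rank, counting characters of all orders.
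\end{abstract}

\maketitle

\section{Introduction}

G.\ Frey and M.\ Jarden \cite{FJ} asked in 1974 whether every nonzero abelian variety over $\bbq$ has infinite rank over $\bbq^{\ab}$, having shown that elliptic curves do. B.-H.\ Im and M.\ Larsen \cite{IL} singled out the case of Weil restrictions of elliptic curves. Their two questions concern $F=\bbq$, but they make sense for any finitely generated field $F$ of characteristic zero.

\begin{question}\label{q1}
Let $K/F$ be a finite extension and $E/K$ an elliptic curve. Is the rank of $E(KF^{\ab})$ infinite?
\end{question}

Taking $K/F$ abelian gives the second.

\begin{question}\label{q2}
Is the rank of $E(F^{\ab})$ infinite for every elliptic curve $E/F^{\ab}$?
\end{question}

For $F=\bbq$, Im and Larsen answered Question~\ref{q1} affirmatively, under auxiliary hypotheses, when $[K:F]\le 4$. Their points come from curves of genus $\le 1$ on the Kummer variety $\Res_{K/F}E/(\pm1)$, and the constructions are algebraic in the coefficients of $E$. For abelian fields of odd degree, E.\ Kobayashi \cite{K} obtained infinite rank from the Birch--Swinnerton-Dyer conjecture.

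In the other direction, G.\ Pirola \cite{P} showed that generic Kummer varieties of dimension $\ge3$ contain no rational curves. Im, Larsen and S.\ Zhan \cite{ILZ} proved an analogue for very general products of sufficiently many elliptic curves. These results do not bound the rank, since rational points need not lie on rational curves, and characters of order $>2$ also contribute. Recently P.\ Dolce and F.\ Tropeano \cite{DT} extended the Lang--N\'eron theorem to abelian extensions of function fields with a fixed branch locus. In $F^{\ab}$ the branch locus is arbitrary.

We prove that $E(KF^{\ab})$ is \emph{finitely generated whenever five conjugates of $j(E)$ over $F$ are algebraically independent} (Theorem~\ref{main}). There is no other hypothesis on $F$, $K$ or $E$, and the number five cannot be lowered (Theorem~\ref{quartic}). For example, let $\theta_1,\dots,\theta_n$ be a basis of a number field of degree $n\ge5$, and let $F=\bbq(t_1,\dots,t_n)$. The theorem applies to the generic Legendre curve over that number field,
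$$y^2=x(x-1)(x-t_1\theta_1-\cdots-t_n\theta_n).$$
If the number field is abelian, this curve is defined over $F^{\ab}$. Thus both questions have negative answers over finitely generated fields, and no construction valid for the generic curve can carry the results of \cite{IL} past degree four. We do not settle the original case $F=\bbq$: our method needs the transcendental parameters.

A character of $\Gal(F^{\ab}/F)$ which occurs in the Mordell--Weil group of $E$ occurs in that of each conjugate of $E$. So we must show that five curves with independent moduli share only finitely many characters. Two points with opposite characters give a $2$-form which descends to the base, as in the study of rational curves on Kummer surfaces. If this form is nonzero, it provides a vector field tangent to the branch divisor, and Manin's differential operator \cite{Ma} then bounds the degree of that divisor (Section~3). If all such forms vanish, the points lie on a fiber product like those of \cite{Im,IL}, and we conclude by the finiteness theorems for curves (Section~4). A topological argument in Section~5 passes from bounded degree to finiteness.

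\section{A Geometric Reduction}

In Sections 2--4, $M$ is a finitely generated extension of $\bbc$, the elements $\lambda_1,\dots,\lambda_5\in M$ are algebraically independent over $\bbc$, and
$$E_i\colon y^2=x(x-1)(x-\lambda_i).$$
Unless otherwise indicated, fields lie between $\bbc$ and $\bar M$, and transcendence degrees are taken over $\bbc$. An algebraically closed field of this kind is isomorphic to $\bbc$ over $\bar\bbq$, so we may apply topology to varieties over it. For $I\subseteq\{1,\dots,5\}$, let $k_I$ be the algebraic closure of $\bbc(\lambda_i:i\in I)$, and let $d\lambda_I=\bigwedge_{i\in I}d\lambda_i$. We omit braces in subscripts.

A \emph{character} is a complex character $\chi$ of $\Gal(\bar M/M)$ of finite order. It cuts out a cyclic extension $M_\chi/M$. It \emph{occurs in} $E_i$ if the $\chi$-eigenspace of $E_i(\bar M)\otimes\bbc$ is nonzero. Let $\cX$ be the set of characters which occur in all five curves. Our aim is to prove that $\cX$ is finite.

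Restriction of characters to a finite extension of $M$ is finite-to-one, so we may enlarge $M$. The image of $\Gal(\bar M/M)$ in $\prod_i\Gal(k_i/\bbc(\lambda_i))$ is open, and we arrange that it is the product of its five projections. Writing $T_i=M\cap k_i$, and $T_I$ for the compositum of the $T_i$ with $i\in I$, we then have
\begin{equation}\label{product}
M\cap\prod_{i\in I}k_i=T_I,\qquad Mk_i\cap Mk_j=M\quad(i\ne j),
\end{equation}
where the product denotes the compositum.

\begin{lem}\label{LN}
Let $L$ be an algebraically closed field with $\lambda_i\notin L$, and let $M'/M$ be finite. Only finitely many characters occurring in $E_i$ satisfy $M_\chi\subseteq M'L$. In particular, if $\trdeg L\le4$, only finitely many $\chi\in\cX$ satisfy $M_\chi\subseteq M'L$.
\end{lem}

\begin{proof}
Since $j(E_i)\notin L$, the group $E_i(M'L)$ is finitely generated by the Lang--N\'eron theorem \cite{LN}. Its complexification contains an eigenvector for each character in question, and these are linearly independent.
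\end{proof}

Remove from $\cX$ the finitely many $\chi$ such that $M_\chi\subseteq Mk_I$ for some $I$ with $|I|=4$, and call the remainder $\cX'$. Let $\chi\in\cX'$ have order $N$, and put $G=\Gal(M_\chi/M)$. For each $i$, fix a point $P_i\in E_i(M_\chi)$ which generates a copy of the faithful irreducible $\bbq[G]$-module. The complexification of this module has the basis of eigenvectors
$$P_i^a=\sum_{\sigma\in G}\sigma P_i\otimes\chi(\sigma)^{-a},\qquad a\in(\bbz/N\bbz)^\times.$$
Let $L_i$ be the algebraic closure of the field generated by $\lambda_i$ and the coordinates of all $\sigma P_i$. It is stable under $\Gal(\bar M/M)$, and
\begin{equation}\label{Li}
M_\chi\subseteq ML_i,\qquad L_i\not\subseteq k_I\quad(|I|\le4).
\end{equation}
We call $\chi$ \emph{degenerate} if $\trdeg L_iL_j\le3$ for all $i\ne j$, and \emph{nondegenerate} otherwise.

Pulling back $dx/y$ gives a linear, Galois-equivariant map
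$$E_i(\bar M)\otimes\bbc\longrightarrow\Omega^1_{\bar M/\bbc}/\bar M\,d\lambda_i.$$
Let $\omega_i^a$ be the image of $P_i^a$. Together with $d\lambda_i$, the $\omega_i^a$ span the same $\bar M$-vector space as the differentials of elements of $L_i$.

\begin{lem}\label{forms}
Let $L$ be an algebraically closed field containing $\lambda_i$. If one of the $\omega_i^a$ vanishes in $\Omega^1_{\bar M/L}$, then $L_i\subseteq L$.
\end{lem}

\begin{proof}
Let $X$ be a smooth projective model of $M_\chi L$ over $L$. Since $E_i$ has no complex multiplication, $r$ points of $E_i(M_\chi L)$ which are independent modulo $E_i(L)$ define a surjection $\mathrm{Alb}\,X\to E_i^r$. The corresponding pullbacks of $dx/y$ are therefore linearly independent over $L$. Hence $P_i^a\in E_i(L)\otimes\bbc$. Applying automorphisms of $\bbc$ to the second tensor factor gives the same for every $a$. Thus each $\sigma P_i$ lies in $E_i(L)$.
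\end{proof}

The next lemma also follows from \cite[Theorem~A]{DT}. In our situation there is a short proof.

\begin{lem}\label{fixed}
Let $U$ be a smooth quasi-projective variety with function field $M$. Only finitely many $\chi\in\cX'$ are unramified on $U$.
\end{lem}

\begin{proof}
Let $Y$ be a component of the geometric generic fiber of $\lambda_1$ on $U$, with function field $Mk_1$. If $\chi\in\cX'$ is unramified on $U$, then by (\ref{Li}) and Lemma~\ref{forms}, the $\omega_1^{\pm1}$ give nonzero holomorphic eigenforms on a compactification of the corresponding cover of $Y$. Hence $H^1(Y,\chi)\ne0$.

By Arapura's theorem \cite{A,ACM}, the characters of $\pi_1(Y)$ with nonzero $H^1$ form a finite union of sets, each of which is a point or a translate of $f^*\mathrm{Hom}(\pi_1(C),\bbc^\times)$ for a morphism $f$ from $Y$ to a curve $C$. If $\chi$ and $\chi'$ restrict into the same set, then $M_{\chi'}\subseteq M_\chi L$, where $L$ is $k_1$ or $\overline{k_1(C)}$. Now apply Lemma~\ref{LN}.
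\end{proof}

Let $X$ be a smooth connected variety on which $\lambda_i$ is a nonconstant regular function omitting $0$ and $1$. Let $V_i$ be the local system of period lattices of $E_i$. A point of $E_i(\bbc(X))$ extends to a section over $X$, and the monodromy of its elliptic logarithm gives a class in $H^1(X,V_i)$. If this class vanishes, the point has a single-valued logarithm. It is then divisible by every positive integer, and so is torsion. We obtain an injection
\begin{equation}\label{monodromy}
E_i(\bbc(X))\otimes\bbc\hookrightarrow H^1(X,V_i\otimes\bbc).
\end{equation}
The following partial converse shows that occurring in $E_i$ is almost a topological condition.

\begin{lem}\label{top}
Let $U$ be a smooth model of $M$ on which $\lambda_i$ and $\lambda_i-1$ are units. Let $\chi$ be a character unramified on $U$, with corresponding cover $X\to U$. If $\chi$ occurs in $H^1(X,V_i\otimes\bbc)$, then either $\chi$ occurs in $E_i$ or $M_\chi\subseteq Mk_i$.
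\end{lem}

\begin{proof}
Restriction to a nonempty Zariski open set is injective on $H^1$. We may therefore assume that $\lambda_i\colon X\to T$ is a fibration over an open subset of the line, with a smooth projective relative compactification $\bar X\to T$ whose boundary has relative normal crossings. Let $\cH^p$ be the local system $H^p(X_t,\bbc)$ on $T$.

Suppose $M_\chi\not\subseteq Mk_i$. Then $\chi$ does not occur in $\cH^0$. By the Leray spectral sequence it occurs in $H=H^0(T,V_i\otimes\cH^1)$, the space of flat maps $H^1(E_{i,t},\bbc)\to H^1(X_t,\bbc)$. These maps take values in $H^1(\bar X_t,\bbc)$, because the quotient has finite monodromy, while $V_i\otimes\bbc$ is irreducible with infinite monodromy. By the theorem of the fixed part \cite[\S4.1]{D}, $H$ underlies a rational Hodge structure of weight $0$, and
$$H\otimes H^1(E_{i,t},\bbc)\longrightarrow H^1(\bar X_t,\bbc)$$
respects Hodge types. This map is injective by Schur's lemma. Its target has only the types $(1,0)$ and $(0,1)$, so $H$ has type $(0,0)$. By \cite[4.4.3]{D}, $H$ is spanned by homomorphisms from the Albanese scheme of $\bar X/T$ to $E_i$. That is, $H$ is equivariantly isomorphic to $\bigl(E_i(M_\chi)/E_i(M_\chi\cap k_i)\bigr)\otimes\bbc$. Hence $\chi$ occurs in $E_i$.
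\end{proof}

\section{The Nondegenerate Case}

Fix a smooth projective model $B$ of $M$, a projective embedding of $B$, and a transcendence basis $u_1,\dots,u_n$ of $M$. Fix a reduced divisor $\Sigma$ outside which all $\lambda_i$ and $\lambda_i-1$ are units and the $du_j$ form a basis of $\Omega^1_B$. Let $D_\chi$ be the sum of the prime divisors, not contained in $\Sigma$, along which $\chi$ ramifies. The symbol $O(1)$ denotes a bound independent of $\chi$.

For a prime divisor $\Delta$ of $B$, let $v$ be an extension to $\bar M$ of its normalized valuation. For $\varphi\in\Omega^p_{\bar M/\bbc}$, let $\ord\varphi$ and $\lord\varphi$ be the least valuations of its coefficients in local bases of $\Omega^p_B$ and $\Omega^p_B(\log\Delta)$. As the residue characteristic is zero,
\begin{equation}\label{log}
\ord\varphi\ge\lord\varphi-1,\qquad \lord df\ge v(f)\quad(f\in\bar M).
\end{equation}
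A nonzero eigenform $\varphi\in\Omega^p_{M_\chi/\bbc}$, $p\ge0$, can be written as $g\varphi_0$, where $g^N\in M$ and $\varphi_0$ is defined over $M$. The degrees of invertible subsheaves of $\Omega^p_B$ are bounded above, so
\begin{equation}\label{degree}
\sum_\Delta(\ord_\Delta\varphi)\deg\Delta\le O(1).
\end{equation}

For $\Delta\subseteq D_\chi$, let $\theta_a(\Delta)\in(0,1)$ be the fractional part of the valuation of any nonzero $\chi^a$-eigenfunction. Put
$$\delta=\deg D_\chi,\qquad \delta_a=\sum_{\Delta\subseteq D_\chi}\theta_a(\Delta)\deg\Delta.$$
Then $\theta_a+\theta_{-a}=1$ and $\delta_a+\delta_{-a}=\delta$.

\begin{lem}\label{general}
Every $P\in E_i(\bar M)$ has a positive multiple $mP=Q-Q'$ such that at both $Q$ and $Q'$,
$$v(x)=v(x-1)=v(x-\lambda_i)=\min(0,v(\lambda_i)).$$
If $\Delta\not\subseteq\Sigma$, we can take $m=1$, and we can take $Q,Q'$ unramified at $v$ if $P$ is.
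\end{lem}

\begin{proof}
The substitution $(x,y)=(\lambda_ix',\lambda_i^{3/2}y')$ replaces $\lambda_i$ by $\lambda_i^{-1}$, so we may assume $v(\lambda_i)\ge0$. The reduction of the Legendre equation is then smooth or nodal. Hence some $mP$ has nonsingular reduction, with $m=1$ in the smooth case. Take for $Q'$ a point whose $x$-coordinate is a general complex number. Then $Q'$ and $Q=mP+Q'$ reduce to nonsingular points not killed by $2$, as required.
\end{proof}

\begin{lem}\label{wedge}
Let $r\le3$ and $i_1,\dots,i_r\in I$. The form
$$\varphi=\omega_{i_1}^{a_1}\wedge\cdots\wedge\omega_{i_r}^{a_r}\wedge d\lambda_I$$
satisfies $\lord\varphi\ge-O(1)$ along $\Sigma$, $\lord\varphi\ge\theta_{a_1}+\cdots+\theta_{a_r}$ along $D_\chi$, and $\ord\varphi\ge0$ elsewhere. If $\varphi\ne0$, then
$$\delta_{a_1}+\cdots+\delta_{a_r}\le\delta+O(1).$$
\end{lem}

\begin{proof}
By (\ref{log}) and Lemma~\ref{general}, at any $v$ the class $\omega_i^a$ has a representative with $\lord\ge0$. This gives the bound along $\Sigma$. If $\Delta\not\subseteq\Sigma$, the $\sigma P_i$ extend to sections of an elliptic scheme over the integral closure of $\mathcal O_{B,\Delta}$ in $M_\chi$. So $\omega_i^a$ has a regular representative there, which we may take to be an eigenform. It has $\ord\ge0$ if $\Delta\not\subseteq D_\chi$. If $\Delta\subseteq D_\chi$, its logarithmic order is nonnegative and congruent to $\theta_a$ modulo $\bbz$, hence at least $\theta_a$. The last assertion follows from (\ref{log}) and (\ref{degree}).
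\end{proof}

For the rest of this section $\chi$ is nondegenerate. There are finitely many pairs of indices, so we may assume $\trdeg L_1L_2\ge4$.

\begin{lem}\label{alpha}
We have $\omega_1^a\wedge\omega_2^b\wedge d\lambda_{12}\ne0$ for all $a,b$. As $\chi$ varies, the form
$$\alpha=\omega_1^{1}\wedge\omega_2^{-1}\wedge d\lambda_{12}\in\Omega^4_{M/\bbc}$$
takes only countably many values.
\end{lem}

\begin{proof}
Fix a smooth projective model $Y$ of $Mk_{12}$ over $k_{12}$, and let $\pi\colon X\to Y$ be a smooth projective model of $M_\chi k_{12}$. On $X$, the forms $\omega_1^a$ and $\omega_2^b$ are holomorphic. They are nonzero by (\ref{Li}) and Lemma~\ref{forms}, and linearly independent because $E_1$ and $E_2$ are not isogenous. If their product vanished, both would be pulled back from a curve $C$, by the Castelnuovo--de Franchis theorem. Lemma~\ref{forms} would give $L_1L_2\subseteq\overline{k_{12}(C)}$, a contradiction.

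The form $\beta=\omega_1^1\wedge\omega_2^{-1}$ descends to a holomorphic form on $Y$, and it determines $\alpha$. Identify $k_{12}$ with $\bbc$, and let $A$ be the countable field generated by $\bar\bbq$ and the periods of $dx/y$ on $E_1$ and $E_2$. The class of $\pi^*\beta$ lies in $H^2(X,A)$, so applying $\pi_*$ shows that the class of $\beta$ lies in the countable set $H^2(Y,A)$. This class determines $\beta$.
\end{proof}

Since $\alpha$ is a nonzero product of four $1$-forms, $d\lambda_l\wedge\alpha\ne0$ for one of the five indices $l$, say $l=3$. Choose a product of five of the $du_j$ which has nonzero coefficient in $d\lambda_3\wedge\alpha$, and define $\partial f$ to be its coefficient in $df\wedge\alpha$. Then $\partial$ is a derivation of $\bar M$ preserving $M$, with $\partial\lambda_3\ne0$. By (\ref{log}) and Lemma~\ref{wedge}, it is a regular vector field outside $\Sigma$, and for all $f\in\bar M$,
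\begin{equation}\label{tangent}
v(\partial f)\ge v(f)\ \text{ along }D_\chi,\qquad v(\partial f)\ge v(f)-O(1)\ \text{ along }\Sigma.
\end{equation}
In particular, $\partial$ is tangent to $D_\chi$.

\begin{lem}\label{bounded}
The degree of $D_\chi$ is bounded as $\chi$ ranges over the nondegenerate characters.
\end{lem}

\begin{proof}
Lemmas \ref{wedge} and \ref{alpha} give $2\delta_{-a}\le\delta+O(1)$, so
\begin{equation}\label{half}
\delta_a\ge\delta/2-O(1)\quad\text{for all }a.
\end{equation}
If some form in Lemma~\ref{wedge} with $r=3$ is nonzero, then $3\delta/2\le\delta+O(1)$, and we are done. Assume that all of them vanish. Taking $I=\{1,2\}$ shows that $L=\overline{L_1L_2}$ has transcendence degree $4$, so $\partial$ kills $L$. Taking $I=\{1,2,3\}$ shows that $L_3\subseteq\overline{L(\lambda_3)}$.

Write $\lambda=\lambda_3$ and $f'=\partial f/\partial\lambda$. Manin's homomorphism $\mu\colon E_3(\bar M)\to\bar M$ \cite{Ma} is given, away from the $2$-torsion, by
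$$\mu(x,y)=4\lambda(\lambda-1)\left(\Bigl(\frac{x'}y\Bigr)'+\frac{x'}{2(x-\lambda)y}\right)+4(2\lambda-1)\frac{x'}y-\frac{2y}{(x-\lambda)^2}.$$
Extend it $\bbc$-linearly. We claim that $\mu(P_3^1)\ne0$. The points $\sigma P_3$ are defined over the function field of a curve over $L$, on which $f'=df/d\lambda$. After identifying $L$ with $\bbc$, the map $\mu$ on this curve is obtained by applying to the elliptic logarithm the Picard--Fuchs operator
$$4\lambda(\lambda-1)\frac{d^2}{d\lambda^2}+4(2\lambda-1)\frac d{d\lambda}+1.$$
If $\mu(P_3^1)=0$, the corresponding linear combination of logarithms is a complex linear combination of periods. Its monodromy is then a coboundary, contrary to (\ref{monodromy}). This proves the claim.

Thus $g=(\partial\lambda)^3\mu(P_3^1)$ is a nonzero $\chi$-eigenfunction. The expression $(\partial\lambda)^3\mu(x,y)$ is a fixed polynomial in $\lambda,x,y$, their first two $\partial$-derivatives, $1/y$ and $1/(x-\lambda)$. Apply Lemma~\ref{general} to each $\sigma P_3$, and use (\ref{tangent}) and the additivity of $\mu$. We find that $v(g)\ge-O(1)$ along $\Sigma$ and $v(g)\ge0$ elsewhere. Along $D_\chi$ this forces $v(g)\ge\theta_1$. Now (\ref{degree}) gives $\delta_1\le O(1)$, and (\ref{half}) bounds $\delta$.
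\end{proof}

\begin{lem}\label{countable}
There are only countably many nondegenerate characters.
\end{lem}

\begin{proof}
By Lemma~\ref{alpha} we may fix $\partial$. Its kernel $L$ in $\bar M$ is an algebraically closed field, stable under $\Gal(\bar M/M)$, with $\lambda_3\notin L$. Realize $M\cap L\subseteq M$ by a smooth morphism defined on an open subset of $B\setminus\Sigma$. Its geometric generic fiber $U$ is a smooth $L$-variety with function field $ML$. The restriction of $\chi$ to $ML$ ramifies in $U$ only along hypersurfaces to which $\partial$ is tangent.

There are only countably many such hypersurfaces. (This is a weak form of the Darboux--Jouanolou theorem.) Indeed, tangency is an algebraic condition, so otherwise there would be a nonconstant family of them, parametrized by a curve $C/L$. The total space of the family would be generically finite over $U$, and a nonconstant function on $C$ would give an element of $\bar M\setminus L$ killed by $\partial$.

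Fundamental groups of varieties are finitely generated, so there are countably many possibilities for the restriction of $\chi$ to $ML$. By Lemma~\ref{LN}, each comes from finitely many $\chi$.
\end{proof}

\section{The Degenerate Case}

Let $\chi$ be degenerate. The first step is a form of the lemma of A.\ Ingleton and R.\ Main \cite{IM} on algebraic dependence.

\begin{lem}\label{common}
There exists $t\in\bar M$ such that $L_i=\overline{\bbc(t,\lambda_i)}$ for all $i$, and $t\notin k_I$ for $|I|\le4$.
\end{lem}

\begin{proof}
By (\ref{Li}), $\trdeg L_i\ge2$. If $\trdeg L_i=3$, then $L_i$ contains all five $\lambda_j$, which is absurd. So $\trdeg L_i=2$, and the $L_i$ are distinct by (\ref{Li}). Their differentials span five distinct planes in $\Omega^1_{\bar M/\bbc}$, which meet pairwise in lines and do not lie in a subspace of dimension $3$. These planes therefore contain a common line.

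Choose $l$ with $L_l\not\subseteq\overline{L_1L_2}$, and regard a transcendence basis of $L_l$ as a point of the affine plane. Its locus over each of $L_1$, $L_2$ and $\overline{L_1L_2}$ is an irreducible curve, so the three loci coincide. This curve is defined over $L_1\cap L_2$, but not over $\bbc$. Hence there exists $t\in(L_1\cap L_2)\setminus\bbc$. Then $dt$ spans the common line, so $t\in L_i$ for all $i$. For all but at most one $i$, we have $L_i=\overline{\bbc(t,\lambda_i)}$. By (\ref{Li}) this gives $t\notin k_I$ for $|I|=4$, and so there is no exceptional $i$.
\end{proof}

Put $L_0=L_1\cap L_2=\overline{\bbc(t)}$, and for $0\le i\le5$ put
$$R_i=M\cap L_i,\qquad R_i'=M_\chi\cap L_i.$$
Since $L_i$ is Galois stable, it is the algebraic closure of $R_i$. We may take $t\in R_0$. The group $G$ acts faithfully on $R_i'$ for $i\ge1$. Let $q$ be the order of the kernel of its action on $R_0'$, and let $c_i=[R_i:R_0T_i]$, so that $[R_i':R_0'T_i]=qc_i$.

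For $I\subseteq\{1,\dots,5\}$ with $1\le|I|\le4$, let $R_I'$ be the compositum of the $R_i'$ with $i\in I$, and let $R_I=(R_I')^G\subseteq M$. These $R_i'$ are regular and algebraically independent over $R_0'$, hence linearly disjoint over it. Therefore
$$d_I:=[R_I:R_0T_I]=q^{|I|-1}\prod_{i\in I}c_i.$$
Every element of $R_I'$ has a Puiseux expansion in $t$ with coefficients in the compositum of the $k_i$, $i\in I$. So (\ref{product}) shows that $T_I$ is algebraically closed in $R_I$.

Let $Y_0,Y_0'$ be the smooth projective curves over $\bbc$ with function fields $R_0,R_0'$. Let $Y_I,Y_I'$ be those over $T_I$ with function fields $R_I,R_I'$. We extend scalars to a common algebraically closed field when comparing them. Then $Y_I'$ is the normalized fiber product of the $Y_i'$ over $Y_0'$, and may be disconnected. The quotient $Y_I=Y_I'/G$ is connected and has degree $d_I$ over $Y_0$. Put
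$$e_I=\frac{2g(Y_I)-2}{d_I}.$$
Let $H_i\subseteq Y_0(k_i)\setminus Y_0(\bbc)$ be the set of nonconstant branch points of $Y_i'\to Y_0$. Let $m_i$ be the degree of the part of the ramification divisor above $H_i$, divided by the degree $Nc_i$ of this map.

\begin{lem}\label{RH}
We have $qc_i\ge2$ and $m_ic_i\ge1/2$. Moreover, $m_ic_i\ge1$ if $q=1$, and $m_ic_i\ge2/3$ if $q=3$. If $1\le|I|\le3$ and $i\notin I$, then $Y_I\to Y_0$ is unramified above $H_i$, every point of $Y_I$ above $H_i$ is a branch point of $Y_{I\cup\{i\}}\to Y_I$, and
$$e_{I\cup\{i\}}\ge e_I+m_i.$$
\end{lem}

\begin{proof}
If $H_i$ were empty, each component of $Y_i'$ would be defined over $\bbc$. This is impossible, because $P_i$ maps a component onto $E_i$. As $Y_0'\to Y_0$ is unramified above $H_i$, it follows that $qc_i\ge2$.

Let $h\in H_i$. If $Y_i\to Y_0$ ramifies above $h$, then $m_i\ge1/c_i$. Otherwise $Y_i'\to Y_i$ has an inertia group of order $r>1$ above $h$, and $m_i\ge(1-1/r)/c_i$. This group acts trivially on $Y_0'$, so $r$ divides $q$. The bounds on $m_ic_i$ follow.

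The branch points of $Y_j'\to Y_0$ lie in $Y_0(k_j)$, so $Y_I'\to Y_0$ is unramified above $H_i$. Hence the maps from $Y_{I\cup\{i\}}'$ to $Y_i'$ and to $Y_{I\cup\{i\}}$ are both unramified above $H_i$. The ramification of $Y_{I\cup\{i\}}\to Y_I$ above $H_i$ therefore has degree $m_id_{I\cup\{i\}}$, and the Riemann--Hurwitz formula gives the inequality. Finally, $G$ is transitive on the points of $Y_0'$ above $h$, so all of them are branch points of $Y_i'\to Y_0'$. Passing to the fiber product gives the remaining assertion.
\end{proof}

We use three classical finiteness theorems over an algebraically closed field $k$ of characteristic zero. A finitely generated extension of $k$ has finitely many subfields which are function fields of curves of genus $\ge2$ over $k$ (de Franchis--Severi). The function field of a curve has finitely many subfields of genus $1$ and given index. A non-isotrivial curve of genus $\ge2$ over a finitely generated extension of $k$ has finitely many rational points (Manin--Grauert). See \cite{Sa,Ka,G}.

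\begin{lem}\label{degenerate}
There are only finitely many degenerate characters.
\end{lem}

\begin{proof}
By Lemma~\ref{LN} and (\ref{Li}), it suffices to find a finite collection of algebraically closed fields of transcendence degree $\le4$ such that, for every degenerate $\chi$, one of them contains some $L_i$.

If $g(Y_I)\ge2$ for some $I$ with $|I|=3$, there are finitely many possibilities for the subfield $R_Ik_I$ of $Mk_I$, and we take its algebraic closure. So assume $e_I\le0$ whenever $|I|=3$. By Lemma~\ref{RH} all the $Y_{ij}$ are rational. Then $Y_0$ is rational, and we choose $t$ so that $R_0=\bbc(t)$. Renumber so that $c_1\ge\cdots\ge c_5$. For $l=3,4$,
$$m_l\le e_{12l}-e_{12}\le\frac2{qc_1c_2}\le\frac{2}{qc_1c_l}.$$
Consequently
\begin{equation}\label{small}
qc_1\le\frac2{m_lc_l}\le4,
\end{equation}
and the first inequality is strict if $Y_{12l}$ is rational. In particular all the $d_I$ are bounded.

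\smallskip
\emph{Suppose that $Y_{123}$ and $Y_{124}$ both have genus $1$.} Let $I=\{1,2,3,4\}$, and choose $h_i\in H_i$. We have $e_I>0$, so there are finitely many possibilities for $R_Ik_I\subseteq Mk_I$, and then for its genus one subfields $R_{123}k_I$ and $R_{124}k_I$. By Lemma~\ref{RH}, the fiber of $Y_{123}$ above $h_4$ is a reduced divisor contained in the branch locus of $Y_I\to Y_{123}$. So there are finitely many possibilities for the fiber of $Y_I$ above $h_4$, and likewise above $h_3$. These two fibers determine the function $(t-h_3)/(t-h_4)$ on $Y_I$ up to a factor in $k_I^\times$. Its value at $t=h_1$ is one of its finitely many critical values. Hence there are finitely many possibilities for
$$\xi=\frac{(t-h_3)(h_1-h_4)}{(t-h_4)(h_1-h_3)}.$$
The field $\overline{k_{134}(\xi)}$ has transcendence degree $4$ and contains $L_1$.

\smallskip
\emph{Suppose that $Y_{123}$ or $Y_{124}$ is rational.} The strict form of (\ref{small}) and Lemma~\ref{RH} exclude $q=1$ and $q\ge3$. They leave only $q=2$ and $c_1=\cdots=c_5=1$. Each $Y_{ij}$ is then a rational double cover of the line, so it has just two branch points. Thus $H_i=\{h_i\}$ with $h_i\in T_i\setminus\bbc$, and $R_{ij}$ contains a square root of $a_{ij}(t-h_i)(t-h_j)$ for some $a_{ij}\in T_{ij}^\times$. For $I=\{1,2,3,4\}$ and $I=\{1,2,3,5\}$, we obtain
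\begin{equation}\label{quartics}
w_I^2=a_I\prod_{i\in I}(t-h_i),\qquad w_I\in M,\quad a_I\in T_I^\times.
\end{equation}

Let $F_I=M\cap k_I$. The Jacobian $J_I$ of the genus one curve (\ref{quartics}) over $F_I$ is a quotient of the Albanese variety of a fixed smooth projective model of $M/F_I$. So it lies in one of finitely many $F_I$-isogeny classes. It is not isotrivial, so its Galois image is open in $\mathrm{SL}_2(\hat\bbz)$, and its isogeny class contains finitely many $F_I$-isomorphism classes. We may therefore fix both $J_I$, and also both cross-ratios of the $(h_i)_{i\in I}$.

These cross-ratios determine $(h_1,\dots,h_5)$ up to $\mathrm{PGL}_2(\bbc)$. Indeed, let $(h_i^*)$ be another system with $h_i^*\in T_i\setminus\bbc$ and the same cross-ratios. Some $\gamma\in\mathrm{PGL}_2(T_{123})$ sends every $h_i$ to $h_i^*$. Specializing $T_{123}$ at a general complex point gives $\gamma_0\in\mathrm{PGL}_2(\bbc)$ with $\gamma_0h_4=h_4^*$. Since $h_4$ is transcendental over $T_{123}$, we get $\gamma=\gamma_0$.

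After changing the generator $t$ of $R_0$, we may thus fix the $h_i$. Then $J_I$ determines $a_I$ modulo squares in $F_I$. So $t$ is the coordinate of a point, over a fixed finite extension of $M$, of the fixed curve
$$w^2=\prod_{i=1,2,3,4}(t-h_i),\qquad z^2=\prod_{i=1,2,3,5}(t-h_i).$$
This is a biquadratic cover of the line with five branch points, so it has genus $2$. It maps onto a non-isotrivial curve of genus $1$, so it is not isotrivial. By the Manin--Grauert theorem there are finitely many possibilities for $t$, and hence for $L_1$.
\end{proof}

\section{The Case of Five Conjugates}

\begin{thm}\label{twists}
Let $M$ be a finitely generated extension of an algebraically closed field $k$ of characteristic zero. Let $E_1,\dots,E_5$ be elliptic curves over $M$ whose $j$-invariants are algebraically independent over $k$. Then only finitely many characters of $\Gal(\bar M/M)$ occur in all five of the spaces $E_i(\bar M)\otimes\bbc$.
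\end{thm}

\begin{proof}
A sequence of distinct characters, together with the points which exhibit them, descends to a countable algebraically closed field of constants. The characters remain distinct when that field is extended to $\bbc$. So we may assume $k=\bbc$, and after a finite extension of $M$ we are in the setting of Section~2. By Lemmas \ref{countable} and \ref{degenerate}, $\cX$ is countable.

Suppose that $\cX$ is infinite. By Lemma~\ref{degenerate} there are infinitely many nondegenerate $\chi$. By Lemmas \ref{fixed} and \ref{bounded}, their divisors $D_\chi$ are infinite in number and bounded in degree. The reduced divisors $D_s$ of bounded degree with no component in $\Sigma$ are parametrized by an algebraic set. By generic topological triviality \cite{V}, this set is a finite union of connected locally closed subvarieties, over each of which the family of pairs $(B\setminus\Sigma,D_s\setminus\Sigma)$ is locally topologically trivial. Some $D_\chi$ lies on such a subvariety $S$ of positive dimension.

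Transport $\chi$ along paths in $S$. For each $s\in S$ we get a character $\chi_s$ with $D_{\chi_s}=D_s$, so there are uncountably many $\chi_s$. Let $X_s$ be the corresponding cover of $B\setminus(\Sigma\cup D_s)$. The local systems $V_i$ are defined on the whole family. Hence (\ref{monodromy}), applied to $\chi$, shows that $\chi_s$ occurs in $H^1(X_s,V_i\otimes\bbc)$ for all $s$ and $i$.

Uncountably many $\chi_s$ are nontrivial and lie outside $\cX$. By Lemma~\ref{top}, each of them satisfies $M_{\chi_s}\subseteq Mk_i$ for some $i$. For $j\ne i$ we then have $M_{\chi_s}\not\subseteq Mk_j$ by (\ref{product}), so $\chi_s$ occurs in $E_j$ by Lemma~\ref{top} again. This contradicts Lemma~\ref{LN}, applied to $E_j$ and $L=k_i$.
\end{proof}

\begin{thm}\label{main}
Let $F$ be a finitely generated extension of a field $k$ of characteristic zero, let $K/F$ be finite, and let $E/K$ be an elliptic curve. If five of the conjugates of $j(E)$ over $F$ are algebraically independent over $k$, then $E(KF^{\ab})$ is finitely generated.
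\end{thm}

\begin{proof}
As $j(E)$ is transcendental over $k$, the image of $\Gal(\bar F/K)$ acting on the torsion of $E$ contains an open subgroup of $\mathrm{SL}_2(\hat\bbz)$. The closed commutator subgroup of such a group is again open. So the torsion subgroup of $E(KF^{\ab})$ is finite, say of order $m$.

Choose $\tau_1,\dots,\tau_5\in\Gal(\bar F/F)$ such that the curves $E_i=E^{\tau_i}$ have algebraically independent $j$-invariants. Let $M$ be the compositum of $\bar k$ and the Galois closure of $K/F$. The space $E(KF^{\ab})\otimes\bbc$ is a direct sum of eigenspaces for $\Gal(KF^{\ab}/K)$, and each character which occurs is the restriction of a character $\chi$ of $\Gal(\bar F/F)$. Since $\chi$ is invariant under conjugation, applying $\tau_i$ to an eigenvector shows that $\chi|_{\Gal(\bar F/M)}$ occurs in $E_i$ for every $i$.

By Theorem~\ref{twists} there are finitely many such restrictions. Hence there is a finite extension $M'/M$ such that $\Gal(\bar F/M')$ acts trivially on $E(KF^{\ab})\otimes\bbc$. For $P\in E(KF^{\ab})$ and $\sigma\in\Gal(\bar F/M')$, the point $\sigma P-P$ is then torsion, so $mP\in E(M')$. The group $E(M')$ is finitely generated by the Lang--N\'eron theorem, and multiplication by $m$ has finite kernel. Therefore $E(KF^{\ab})$ is finitely generated.
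\end{proof}

\section{The Quartic Case}

The genus one curve of \cite{Im,IL} shows that Theorem~\ref{main} is sharp.

\begin{thm}\label{quartic}
There exist a finitely generated field $F/\bbq$ and a quartic extension $K=F(\lambda)$ such that the four conjugates of $\lambda$ are algebraically independent over $\bbq$, and $E\colon y^2=x(x-1)(x-\lambda)$ has infinite rank over $KF^{\ab}$.
\end{thm}

\begin{proof}
Let $\lambda=\lambda_1,\lambda_2,\lambda_3,\lambda_4$ be variables, and let $F_0$ be the field of symmetric functions in them over $\bbq$. The equations
$$y_i^2=x(x-1)(x-\lambda_i),\qquad i=1,2,3,4,$$
define a geometrically irreducible curve in $\Res_{F_0(\lambda)/F_0}E$. Its smooth projective model $X/F_0$ is a ramified cover of $E$ over $\bar F_0$, so it has genus $\ge2$. The quotient $C=X/(\pm1)$ has genus $1$ \cite[\S2]{IL}.

Let $F=F_0(C\times C)$ and $K=F(\lambda)$. The two projections are points of $C(F)$ whose difference has infinite order, so $C(F)$ is infinite. Each of its points lifts to $X$ over an extension of $F$ of degree at most $2$. By Faltings' theorem for finitely generated fields \cite{F}, $X$ has finitely many points over any one such extension, so infinitely many quadratic extensions arise. We obtain infinitely many points of $(\Res_{K/F}E)(F^{\ab})=E(KF^{\ab})$ on which the Galois group acts through distinct quadratic characters. The torsion subgroup is finite, as in the proof of Theorem~\ref{main}. So all but finitely many of these points have infinite order, and those are linearly independent.
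\end{proof}

\end{document}
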